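\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Eh}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kh}{\mathcal K}
\newcommand{\Mh}{\mathcal M}
\newcommand{\Dh}{\mathcal D}
\newcommand{\Rh}{\mathcal R}
\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\df}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mf}{\mathfrak m}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\RE}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[subsection]
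\newtheorem{thm}[lemma]{Theorem}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\begin{document}
\begin{center}
{\bf\Large The Tamagawa number conjecture for CM elliptic curves\\[1mm]
via residues at the cusps}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}
In this paper we give a short proof of Kings' theorem \cite{Ki1} on the Tamagawa number conjecture for elliptic curves with complex multiplication. The proof makes no use of the elliptic polylogarithm.

The conjecture asks for an element of K-theory whose Deligne regulator is an L-value and whose $p$-adic regulator generates the determinant of \'etale cohomology. Bloch and Kato \cite{BK} treated the value at $2$, for CM curves over $\Q$ and regular $p$. For the other non-critical values, Deninger \cite{Den} obtained elements from Beilinson's Eisenstein symbol and computed their Deligne regulator. Soul\'e \cite{So} obtained \'etale classes from elliptic units, and Rubin's main conjecture \cite{Ru1} controls their index. The difficulty is to prove that the two constructions agree.

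Kings did this in two steps. With Huber \cite{HK} he expressed the Eisenstein symbol through the polylogarithm of Beilinson and Levin, and in \cite{Ki1} he computed the polylogarithm by means of one-motives. The simplest treatment we know is his later one \cite{Ki2}. It replaces the one-motives by sheaves of Iwasawa modules, but it still needs the logarithm sheaf, the polylogarithm, and the comparison of the latter with motivic classes.

We compare the two constructions directly. Both make sense over the modular curve, where a class is determined by its residues at the cusps. The residue of Soul\'e's class comes out of a congruence between Bernoulli polynomials, and the comparison follows at once. The same principle identifies the Deligne regulator with the integral of a theta series, whose value at a CM point is visibly a derivative of the L-function. So we reprove Deninger's formula as well, and no normalizing constant has to be imported. Apart from standard facts we use two theorems, both also used in \cite{Ki1}: Beilinson's theorem that there are motivic classes with prescribed residues, and Rubin's main conjecture.

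Several ingredients are due to others. The residue of Soul\'e's class is computed in \cite{Ki2}, where it is combined with the comparison theorem to find the residue of the Eisenstein class. We reverse this implication. That residues determine Eisenstein classes is the Manin--Drinfeld principle. It is used in \cite{Be2} and \cite{HK}, and in recent work of Sangiovanni Vincentelli and Skinner (see the introduction of \cite{BSV}). The congruence is the one behind Mazur's Bernoulli measures \cite[Ch.~2]{La}. Our treatment of Iwasawa cohomology by Kummer theory follows Kato \cite[\S15]{Ka} and Johnson-Leung and Kings \cite{JLK}, and the description of determinants by minors is familiar from \cite{BS}.

The first section states the theorem. The second derives from Rubin's theorem that Soul\'e's element generates the determinant. The third computes both regulators on the modular curve. The last section evaluates the result at a CM point.

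\section{The conjecture for CM elliptic curves}
We fix the notation, say precisely how the $p$-adic regulator acts on determinants, and state the theorem.

\subsection{The curve and its Hecke character}
Let $K\subset\C$ be an imaginary quadratic field and $E/K$ an elliptic curve with CM by $\Oh_K$. Then $K$ has class number one, and $E(\C)=\C/L$ with $L=\Omega\Oh_K$, where $\Oh_K$ acts by multiplication. Let $\psi$ be the Hecke character of $E$ and $\ff=(f)$ its conductor. Fix an integer $k\ge0$ and a prime $p\ge5$ not dividing $\Nm\ff$.

We write $K(\mf)$ for ray class fields and $\sigma_\af$ for Artin symbols. We need the following facts from the theory of complex multiplication (see \cite[\S5]{Ru2}).
\begin{itemize}
\item[(CM1)] The element $\psi(\af)$ generates $\af$, and $\psi((x))=x$ if $x\equiv1\bmod\ff$. If $\af$ is prime to $\ff\mf$, then $\sigma_\af$ acts on $E[\mf]$ as $\psi(\af)$.
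\item[(CM2)] The inertia group at a prime $v\nmid p$ acts on $T_pE$ by a character with values in $\Oh_K^*$, whose conductor is the $v$-part of $\ff$.
\end{itemize}
By (CM1), $\Oh_K^*$ injects into $(\Oh_K/\ff)^*$, and the values $\psi(\af)$ on integral ideals prime to $\ff$ form a union of residue classes modulo $\ff$. Hence the point $t_0:=\Omega/f$ of $E$ has order $N\ge3$, prime to $p$. If $\beta$ denotes its Galois orbit, then
\begin{equation}\label{orbit}
\af\mapsto\psi(\af)\Omega/f
\end{equation}
is a bijection from the integral ideals prime to $\ff$ onto the preimage of $\beta$ in $\C$.

Let $S$ be the set of primes dividing $p\ff$, and put $\Oh_S:=\Oh_K[1/S]$ and $\Oh_p:=\Oh_K\otimes\Z_p$. Poincar\'e duality identifies $H^1(E(\C),\Z(1))$ with $L$. We put
\begin{align*}
H_\Mh&:=H^2_\Mh(E,\Q(k+2)),& H_{h,\Z}&:=H^1(E(\C),\Z(k+1))=L(k),\\
T&:=T_pE(k+1),& H^i_p&:=H^i(\Oh_S,T).
\end{align*}
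The regulators are maps $r_\Dh:H_\Mh\to H_{h,\Z}\otimes\R$ and $r_p:H_\Mh\to H^1(K,T\otimes\Q)$.

\subsection{Determinants}\label{det}
Let $R$ be a noetherian domain and let $P=[R^{d+1}\xrightarrow{D}R^d]$ be a complex in degrees $1$ and $2$. The vector $m(D)$ of signed maximal minors of $D$ lies in $\ker D$. Sending the standard basis to $m(D)$ defines a map
\[
\vartheta:{\det}_R(P)^{-1}\to H^1(P),
\]
which commutes with base change. If $H^2(P)$ is torsion, $\vartheta$ induces over the fraction field the canonical isomorphism between the two sides, up to sign. Otherwise $\vartheta=0$. If $R$ is a discrete valuation ring and $H^2(P)$ is torsion, the Smith normal form of $D$ shows that
\begin{equation}\label{smith}
\operatorname{length}\bigl(H^1(P)/R\,m(D)\bigr)=\operatorname{length}H^2(P).
\end{equation}

Let $\pf\mid p$. By (CM2), some Galois element acts on $T$ as a root of unity $\zeta\ne1$ of $K$, and $\zeta-1\in\Oh_p^*$ because $p\ge5$. So $H^0(\Oh_S,T/\pf)=0$. The cohomology vanishes above degree $2$, and Tate's Euler characteristic formula gives
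\begin{equation}\label{euler}
\dim H^1(\Oh_S,T/\pf)=\dim H^2(\Oh_S,T/\pf)+1 .
\end{equation}
Thus over each factor of $\Oh_p$ the minimal complex representing $R\Gamma(\Oh_S,T)$ has the above shape, and $\vartheta$ is defined for it. In particular $H^1_p$ is torsion free, so that it embeds in $H^1(K,T\otimes\Q)$.

\subsection{Statement of the theorem}
In the statement, as in \cite{Ki1}, $\Oh_K$ acts on all cohomology groups by pull-back. We write $L_S^*$ for the leading Taylor coefficient of the L-function without its Euler factors at $S$.

\begin{thm}[Kings]\label{main}
Let $p\ge5$, $p\nmid\Nm\ff$ and $k\ge0$. There is a free $\Oh_K$-submodule $\Rh_\psi\subset H_\Mh$ of rank one with the following properties.

a) $r_\Dh(\Rh_\psi)=L_S^*(\bar\psi,-k)\,H_{h,\Z}$.

b) The regulator $r_p$ induces an isomorphism
\[
\iota:{\det}_{\Oh_p}(\Rh_\psi\otimes\Z_p)\cong{\det}_{\Oh_p}\bigl(R\Gamma(\Oh_S,T)\bigr)^{-1},
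\]
that is, an isomorphism with $\vartheta\circ\iota=r_p$.

c) If $H^2_p$ is finite, then $r_p$ is injective on $\Rh_\psi\otimes\Z_p$, and the finite $\Oh_p$-modules $H^1_p/r_p(\Rh_\psi\otimes\Z_p)$ and $H^2_p$ have the same determinant (Fitting ideal).
\end{thm}

\rem i) As in \cite{Ki1}, the finiteness of $H^2_p$ is neither proved nor assumed in b). If it holds, $r_p$ determines $\iota$. In all cases $\iota$ is obtained, as in \cite{Ki1}, by specializing an isomorphism over the Iwasawa algebra (see Theorem \ref{iwasawa}).

ii) Taking norms from $K$ to $\Q$ gives the corresponding statement for $\Z$- and $\Z_p$-determinants and $L_S(E/K,s)=L_S(\psi,s)L_S(\bar\psi,s)$.

iii) Pull-back by $x\in\Oh_K$ acts on $L$ as multiplication by $\bar x$. \emph{From now on we let $x$ act as pull-back by $\bar x$}, so that the action on $L$ and on $T_pE$ is the usual one. This replaces $\bar\psi$ by $\psi$ in a) and changes nothing else.

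\section{Iwasawa theory}
The aim of this section is Theorem \ref{iwasawa}, which says that Soul\'e's element comes from a basis of the determinant. We first find one generator of the elliptic units and then apply Rubin's theorem. Split, inert and ramified primes are treated together.

\subsection{Elliptic units and Rubin's theorem}
Fix an integer $c>1$ with
\[
c\equiv1\bmod 6N,\qquad c\equiv-1\bmod p .
\]
On every elliptic curve over a $\Q$-scheme, Kato \cite[1.3]{Ka} defines a function $\theta={}_c\theta$ with divisor $c^2(0)-E[c]$. It is compatible with base change and with norms along isogenies of degree prime to $c$.

On $E$ there are more generally the classical functions $\theta_\af$ with divisor $\Nm\af\,(0)-E[\af]$, and $\theta_{(c)}=\theta$ up to a twelfth root of unity. Let $s\in E$ have annihilator $\mf$, where $\Oh_K^*$ injects into $(\Oh_K/\mf)^*$, and let $\af,\bfr$ be prime to $6\mf$. In $K(\mf)^*\otimes\Z_p$, written additively, one has the following (\cite[II.2.4, II.2.5]{dS}).
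\begin{itemize}
\item[(U1)] Up to conjugation, $\theta_\af(s)$ depends only on $\af$ and $\mf$. It is a unit if $\mf$ is not a prime power.
\item[(U2)] $(\Nm\bfr-\sigma_\bfr)\theta_\af(s)=(\Nm\af-\sigma_\af)\theta_\bfr(s)$.
\item[(U3)] If $\ff\mid\mf'\mid\mf$, the norm of $\theta_\af(s)$ to $K(\mf')$ is $\prod_\qf(1-\sigma_\qf^{-1})\theta_\af(s')$. Here $\qf$ runs over the primes dividing $\mf$ but not $\mf'$, and $s'=xs$ for a generator $x$ of $\mf/\mf'$.
\end{itemize}

Let $K_r:=K(E[p^r])$ and $G:=\Gal(\bigcup_rK_r/K)$. By (CM1) the action on $T_pE$ identifies $G$ with $\Oh_p^*=\prod_{\qf\mid p}\Oh_\qf^*$, and $\Oh_\qf^*$ is the inertia group at $\qf$. The decomposition group at $\qf$ is open: it is $G$ if $p$ does not split, and otherwise it also contains an element with component $\psi(\qf)$, of infinite order, in $\Oh_{\bar\qf}^*$. As $p\ge5$, we have $G=\Delta\times\Gamma$, where the torsion subgroup $\Delta$ has order prime to $p$ and $\Gamma\cong\Z_p^2$.

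Rubin's group of elliptic units of $K_r$ \cite[\S1]{Ru1} is generated by the roots of unity and by the units $(\sigma-1)y$, where $\sigma\in G$ and
\begin{equation}\label{gen}
y=\Nm_{K(\mf)/K(\mf)\cap K_r}\theta_\af(s)
\end{equation}
with $\mf,\af,s$ as above. Let $C_r\subset U_r$ be the elliptic units and the global units of $K_r$, both tensored with $\Z_p$, and let $A_r$ be the $p$-part of the class group. Denote the inverse limits under the norm by $C_\infty$, $U_\infty$, $A_\infty$.

\begin{thm}[{Rubin \cite[Theorem 4.1]{Ru1}}]\label{rubin}
Let $\chi$ be an irreducible $\Z_p$-representation of $\Delta$. If $p$ does not split, assume that $\chi$ is non-trivial on the decomposition group of $p$ in $\Delta$. Then $A_\infty^\chi$ and $(U_\infty/C_\infty)^\chi$ are torsion Iwasawa modules with the same characteristic ideal.
\end{thm}
(Rubin takes closures in the local units. This gives the same groups, as Leopoldt's conjecture holds for abelian extensions of $K$.)

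Fix $\pf\mid p$, let $\Oh$ be the completion of $\Oh_K$ at $\pf$, and put $\Lambda:=\Oh[[\Gamma]]$. An element $x\in G$ acts on $W:=T_pE(k)\otimes_{\Oh_p}\Oh$ as $x\Nm(x)^k$. For a $\Z_p[[G]]$-module $M$ let
\[
M^\natural:=(M\otimes_{\Z_p}W)_\Delta .
\]
This is an exact functor to $\Lambda$-modules. It is the passage to one $\chi$-component, followed by an extension of scalars and a twist. As $-1\in\Delta$ acts on $W$ as $-1$, this $\chi$ is non-trivial. Theorem \ref{rubin} therefore gives
\begin{equation}\label{mc}
\car_\Lambda(U_\infty^\natural/C_\infty^\natural)=\car_\Lambda(A_\infty^\natural)\ne0 .
\end{equation}

Choose an $\Oh_p$-basis $(\tilde s_r)_r$ of $T_pE$ and put $s_r:=(\tilde s_r,p^{-r}t_0)\in E[p^r]\oplus E[\ff]$. By (CM1), $K(s_r)=K(\ff p^r)$. By (U1) and (U3) the elements
\[
u_r:=\Nm_{K(\ff p^r)/K_r}\theta(s_r)\qquad(r\ge1)
\]
define an element $u\in U_\infty$. Let $w$ be an $\Oh_p$-basis of $T_pE(k)$.

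\begin{lemma}\label{cyclic}
The $\Lambda$-module $C_\infty^\natural$ is generated by $u\otimes w$.
\end{lemma}
\begin{proof}
Let $G$ act on $M^\natural$ through $M$. Then $-1\in G$ acts as $-1$. It follows that roots of unity contribute nothing, that $y\otimes w$ is a unit multiple of $(\sigma-1)y\otimes w$ for $\sigma=-1$, and that $u\otimes w\in C_\infty^\natural$. Also $\sigma_{(c)}=c\in G$ acts as an element of $\Lambda$ congruent to $c^{-2k-1}\equiv-1$ modulo the maximal ideal. So $c^2-\sigma_{(c)}$ acts as a unit.

Consider a generator (\ref{gen}) of level $r$. There are three cases.

If $\ff\nmid\mf$, then by (CM2) some $\zeta\neq1$ in $\Oh_K^*\subset\Delta$ fixes $y$. It acts on $W$ as $\zeta$, so $y\otimes w=0$.

If $\mf$ is divisible by $\ff$ and by every prime above $p$, put $\mf':=\gcd(\mf,\ff p^r)$, so that $K(\mf)\cap K_r\subset K(\mf')$. Up to taking multiples, (U3) lets us replace $\mf$ by $\mf'$, and then (U2) lets us replace $\af$ by $(c)$. By (U1) and (U3), the resulting value of $\theta$ is conjugate to the norm of $\theta(s_r)$ to $K(\mf')$. So $y\otimes w\in\Lambda(u_r\otimes w)$.

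If $\mf$ is prime to some $\qf\mid p$, then $y$ is fixed by $\Oh_\qf^*$. For $1\le j\le r$, the norm of $y\otimes w$ to level $j$ then lies in $p^{r-j}U_j^\natural$.

Hence the $j$-th component of any element of $C_\infty^\natural$ lies in $\Lambda(u_j\otimes w)+p^{r-j}U_j^\natural$ for all $r$, and so in $\Lambda(u_j\otimes w)$. The lemma follows because $\Lambda$ is compact.
\end{proof}

\subsection{The Soul\'e element and the determinant}
Let $\kappa$ denote the Kummer map. \emph{Soul\'e's element} is
\[
e:=\bigl(\operatorname{cor}_{K_r/K}(\kappa(u_r)\cup w)\bigr)_r\in\varprojlim_rH^1(\Oh_S,T/p^r)=H^1_p .
\]
Let $P_\infty$ be the complex computing the Iwasawa cohomology of $W(1)$, with ramification in $S$, along the $\Z_p^2$-extension of $K$. It is a perfect complex of $\Lambda$-modules with (see \cite[4.2, 8.4]{Ne})
\[
H^i(P_\infty)=\Bigl(\varprojlim_rH^i(\Oh_{K_r}[1/S],\Z_p(1))\Bigr)^\natural,\qquad
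P_\infty\otimes^{\mathbb L}_\Lambda\Oh=R\Gamma(\Oh_S,W(1)).
\]
By (\ref{euler}) its minimal representative is $[\Lambda^{d+1}\xrightarrow{D}\Lambda^d]$ in degrees $1$ and $2$. The class $u\otimes w\in H^1(P_\infty)$ specializes to the $\pf$-component of $e$.

\begin{thm}\label{iwasawa}
There is a unique basis of ${\det}_\Lambda(P_\infty)^{-1}$ which $\vartheta$ maps to $u\otimes w$. The specializations of these bases, for $\pf\mid p$, form a basis $\mathbf b$ of ${\det}_{\Oh_p}(R\Gamma(\Oh_S,T))^{-1}$ with $\vartheta(\mathbf b)=e$.
\end{thm}
\begin{proof}
Let $S_r$ be the set of primes of $K_r$ above $S$. Kummer theory and the description of the Brauer group by local invariants give exact sequences
\[
0\to U_r\to H^1\to\Z_p[S_r]\to A_r\to H^2\to\Z_p[S_r],
\]
where $H^i=H^i(\Oh_{K_r}[1/S],\Z_p(1))$. Apply $\natural$ and pass to the limit. The primes above $\ff$ contribute nothing to $\Z_p[S_r]^\natural$, since their inertia groups lie in $\Delta$ and act non-trivially on $W$. The number of primes above $p$ is bounded. They therefore contribute finitely generated $\Z_p$-modules, which are pseudo-null over $\Lambda$.

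So $U_\infty^\natural\to H^1(P_\infty)$ and $A_\infty^\natural\to H^2(P_\infty)$ are pseudo-isomorphisms. By (\ref{mc}) and Lemma \ref{cyclic},
\[
\car_\Lambda\bigl(H^1(P_\infty)/\Lambda(u\otimes w)\bigr)=\car_\Lambda H^2(P_\infty)\ne0 .
\]
Thus $H^1(P_\infty)=\ker D$ is torsion free of rank one, and $u\otimes w=x\,m(D)$ with $x\ne0$ in the fraction field of $\Lambda$. Comparing the last display with (\ref{smith}) shows that $x$ is a unit at every prime of height one. Hence $x\in\Lambda^*$, which is the first claim. The second follows because $\vartheta$ commutes with base change.
\end{proof}

\section{Eisenstein classes on the modular curve}
This section replaces the theory of the polylogarithm. We show that residues determine a class, and then find the two realizations of Beilinson's class by writing down objects with the same residues. Throughout, $n:=2k+1$.

\subsection{Residues}
Let $Y$ be the modular curve over $\Q$ of full level $N$. Let $\Eh\to Y$ be the universal elliptic curve and $(t,t')$ the universal basis of $\Eh[N]$. Write $\Hh$ for the local system $H_1=H^1(1)$ of the fibres and $V\subset\Hh_\Q^{\otimes n}$ for the symmetric tensors. The $p$-adic and real versions carry an index $p$ or $\R$.

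The group $\mu_2^n\rtimes\mathfrak S_n$ acts on the fibre power $\Eh^n$. Let $\varepsilon$ be its character which is the product on $\mu_2^n$ and the sign on $\mathfrak S_n$. In Betti and \'etale cohomology, the Leray spectral sequence identifies the $\varepsilon$-part of $H^{n+1}(\Eh^n,\Q(n+1))$ with $H^1(Y,V(1))$.

Let $\tau=x+iy$ lie in the upper half plane and put $q=e^{2\pi i\tau}$. An \emph{oriented cusp} is given by a level structure
\[
t=a\tau+b,\qquad t'=a'\tau+b'\qquad(a,b,a',b'\in\tfrac1N\Z)
\]
on the family $\C/(\Z\tau+\Z)$. It defines a punctured disc in $Y(\C)$ with parameter $q^{1/N}$, and every cusp has such a neighbourhood. Let $e_1,e_2$ be the basis $\tau,1$ of $\Hh$ over the half plane. The linear form
\[
\lambda(me_1+le_2):=m
\]
is invariant under the monodromy of the disc, and $\lambda^n:=\lambda^{\otimes n}$ identifies the coinvariants of $V$ with $\Q$. So $\lambda^n$ identifies $H^1$ of the disc with coefficients in $V(1)$ with the line $\Q\cdot\dlog q$. The \emph{residue} $\Res$ of a class on $Y$ is the coefficient of $\dlog q$ in its restriction. The same definition applies to \'etale classes, by comparison with $Y(\C)$.

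\begin{thm}[{Beilinson \cite{Be2}, \cite[\S7]{SS}}]\label{beilinson}
Let $\rho$ be a $\Q$-valued function on the oriented cusps which is Galois invariant and changes sign under $(t,t')\mapsto(-t,-t')$. There is a class in $H^{n+1}_\Mh(\Eh^n,\Q(n+1))(\varepsilon)$ whose Betti realization has residue $\rho$.
\end{thm}
The theorem is usually stated for the boundary map in K-theory. Regulators commute with boundary maps, so that map is $\Res$ up to a non-zero constant. We take
\[
\rho:=\frac{B_{n+2}(\{a\})}{n+2},
\]
where $B_i$ is the Bernoulli polynomial and $\{a\}$ the fractional part. This function is odd because $n$ is odd. It is Galois invariant because the Galois group moves only $b$ and $b'$. We fix a motivic class $\Eis$ with residue $\rho$.

For the Deligne realization we need one more notion. The vector $v:=e_1-\tau e_2$ corresponds to $\pm2\pi i\,dz$ under Poincar\'e duality, and $\lambda(v)=1$. Call a smooth section $\varphi$ of $V_\R$ over $Y(\C)$ an \emph{Eichler section} if at every oriented cusp
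\[
d\varphi=\RE\bigl(g(\tau)\,v^{\otimes n}\dlog q\bigr),
\]
with $g$ holomorphic on the upper half plane and at $i\infty$. Its residue is $\Res\varphi:=g(i\infty)$.

\begin{lemma}\label{rigid}
a) A class in $H^1(Y,V_p(1))$ whose residues all vanish is zero.

b) An Eichler section whose residues all vanish is zero.
\end{lemma}
\begin{proof}
Since $n>0$, the system $V$ has no non-zero flat sections over $Y(\C)$.

a) By Hochschild--Serre, $H^1(Y,V_p(1))$ injects into the Galois invariants of $H^1(Y_{\bar\Q},V_p(1))$. The classes without residues form the subspace $H^1(\bar Y_{\bar\Q},j_*V_p(1))$, where $j:Y\to\bar Y$ is the compactification. By Deligne \cite[3.2.3]{Del} this subspace is pure of weight $-n-1\neq0$, so it has no invariants.

b) The functions $g$ define a cusp form of weight $n+2$ whose class in $H^1(Y(\C),V_\R)$ is $[d\varphi]=0$. The Eichler--Shimura map is injective \cite[Theorem 8.4]{Sh}, so $g=0$. Then $\varphi$ is flat, hence zero.
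\end{proof}

\subsection{The $p$-adic realization}
Consider an elliptic curve over a $\Q$-scheme $Z$ and a closed subscheme $X$ of it, finite \'etale over $Z$ and disjoint from the $c$-torsion. For a lisse $\Z/p^r$-sheaf $\mathcal F$ on $Z$ and a section $h\in\mathcal F(X)$ put
\[
[X,h]:=\operatorname{Tr}_{X/Z}\bigl(\kappa(\theta)\cup h\bigr)\in H^1(Z,\mathcal F(1)).
\]
This is additive in $X$ and $h$ and commutes with base change. If $\alpha$ is an endomorphism of degree prime to $c$, the projection formula and the norm compatibility of $\theta$ give
\begin{equation}\label{dist}
[\alpha^{-1}X,h\circ\alpha]=[X,h].
\end{equation}

Write $\tilde s$ for the $p$-primary component of a torsion point $s$. On $[p^r]^{-1}(t)\subset\Eh$ it is a section of $\Eh[p^r]=\Hh/p^r$. By (\ref{dist}) with $\alpha=p$, the classes
\[
\mathbf z_r:=\bigl[\,[p^r]^{-1}(t),\ \tilde s^{\otimes n}\bigr]\in H^1\bigl(Y,(\Hh/p^r)^{\otimes n}(1)\bigr)
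\]
are compatible. Their limit is invariant under $\mathfrak S_n$, so it defines a class $\mathbf z\in H^1(Y,V_p(1))$.

\begin{thm}\label{padic}
The \'etale realization of $\Eis$ is $(c^2-c^{-n})^{-1}\mathbf z$.
\end{thm}
\begin{proof}
By Lemma \ref{rigid} it suffices to show that $\Res\mathbf z=(c^2-c^{-n})\rho$ at each oriented cusp. Put $M:=p^r$ and $I:=(a+\Z)\cap[0,M)$. For $m\in I$ write $cm=m'+jM$ with $m'\in[0,M)$ and $j\in\Z$. As $c\equiv1\bmod N$ and $p\nmid c$, the map $m\mapsto m'$ permutes $I$. For $i\ge2$ put
\[
D_i(m):=\frac{M^{i-1}}{i}\Bigl(c^iB_i\bigl(\tfrac mM\bigr)-B_i\bigl(\tfrac{m'}M\bigr)\Bigr).
\]

The points of $[M]^{-1}(t)$ are $s=(m\tau+l)/M$ with $m\in I$ and $l\in(b+\Z)/M\Z$, and $\lambda(\tilde s)=m\bmod M$. So on the punctured disc
\[
\lambda^n\mathbf z_r=\sum_{m\in I}m^n\kappa(g_m),\qquad g_m:=\prod_l\theta\Bigl(\frac{m\tau+l}M\Bigr).
\]
The product expansion of $\theta$ \cite[1.3]{Ka} shows that for real $x_1,x_2$ the value $\theta(x_1\tau+x_2)$ has order $\frac12\bigl(c^2B_2(\{x_1\})-B_2(\{cx_1\})\bigr)$ in $q$. Thus $g_m$ has order $D_2(m)$, and
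\begin{equation}\label{riemann}
\Res\mathbf z=\sum_{m\in I}m^nD_2(m)+O(M).
\end{equation}
Here $O(M)$ stands for an element of $p^{r-\nu}\Z_p$, with $\nu$ independent of $r$ and $m$.

We have $M^{i-1}B_i(m/M)=m^i/M-\frac i2m^{i-1}+O(M)$, and likewise for $m'$. Inserting $m'=cm-jM$ gives
\[
D_i(m)=\Bigl(j-\frac{c-1}2\Bigr)(cm)^{i-1}+O(M).
\]
Comparing $i=2$ with $i=n+2$, we find $m^nD_2(m)=c^{-n}D_{n+2}(m)+O(M)$. Finally, the distribution relation
\[
\sum_{m\in I}M^{i-1}B_i(m/M)=B_i(\{a\})
\]
gives $\sum_mD_{n+2}(m)=(c^{n+2}-1)\rho$. Substitute this in (\ref{riemann}) and let $r\to\infty$.
\end{proof}

\subsection{The Deligne realization}
Restricting $\Eis$ to the fibre over a point of $Y(\C)$ gives a class in
\[
H^{n+1}_\Dh(\Eh_\tau^n,\R(n+1))(\varepsilon)=H^n(\Eh_\tau^n,\R(n))(\varepsilon)=V_{\R,\tau}.
\]
These classes form a section $\varphi_{\Eis}$ of $V_\R$. We claim that it is an Eichler section with residue $\pm\rho$, the sign being independent of the cusp.

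Indeed, a class in $H^{n+1}_\Dh(\Eh^n,\R(n+1))$ is represented by a holomorphic $(n+1)$-form $\omega$ with logarithmic poles, which represents the Betti class, together with a smooth $\R(n)$-valued $n$-form whose differential is the $\R(n)$-part of $\omega$ (see \cite[\S2]{EV}). The fibrewise classes of this $n$-form make up $\varphi_{\Eis}$. We can write $\omega=g\,v^{\otimes n}\dlog q$ with a modular form $g$ of weight $n+2$. Then $d\varphi_{\Eis}=\pm\RE\omega$, and $g(i\infty)$ is the Betti residue $\rho$.

For $\gamma=me_1+le_2\in\Hh_\R$ put $z:=m\tau+l$ and $Q(\gamma):=|z|^2/y$. For an odd polynomial $F$ on $\Hh_\R$ let
\[
\Theta_F(u):=\sum_{\gamma\in t+\Hh}F(\gamma)e^{-\pi uQ(\gamma)}\qquad(u>0).
\]
This decays exponentially as $u\to\infty$. It also decays exponentially in $1/u$ as $u\to0$, by Poisson summation, because the Fourier transform of an odd function vanishes at $0$. Both bounds are locally uniform in $\tau$. As $Q$ depends only on the complex torus, we obtain a smooth section of $V_\R$ over $Y(\C)$,
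\[
\varphi:=-\frac12\int_0^\infty\sum_{\gamma\in t+\Hh}\gamma^{\otimes n}e^{-\pi uQ(\gamma)}\,\frac{du}u .
\]

\begin{thm}\label{deligne}
We have $\varphi_{\Eis}=\pm\varphi$.
\end{thm}
\begin{proof}
By Lemma \ref{rigid} it suffices to show that $\varphi$ is an Eichler section with residue $\rho$. One computes
\[
\partial_\tau Q=\frac{i\bar z^2}{2y^2},\qquad \gamma=\frac{z\bar v-\bar zv}{2iy}.
\]
In the expansion of $\gamma^{\otimes n}\partial_\tau Q$, every term which is not a multiple of $v^{\otimes n}$ is divisible by $z\bar z$. It is therefore of the form $QF$ with $F$ odd. Such terms contribute nothing to $\partial_\tau\varphi$, since
\[
\pi\int_0^\infty\Theta_{QF}\,du=-\int_0^\infty\Theta_F'\,du=0 .
\]
Hence $\partial_\tau\varphi=\pi i\,g\,v^{\otimes n}$ with $g=(\pi i)^{-1}\partial_\tau(\lambda^n\varphi)$. As $\varphi$ is real, $d\varphi=\RE(g\,v^{\otimes n}\dlog q)$.

It remains to find $g$. Poisson summation in $l$ gives
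\[
\lambda^n\varphi=-\frac12\int_0^\infty\sum_{0\ne m\in a+\Z}\ \sum_{j\in\Z}m^ne^{2\pi ij(mx+b)}\sqrt{y/u}\;e^{-\pi y(um^2+j^2/u)}\,\frac{du}u .
\]
The part with $j=0$ is the value at $s=0$ of the Mellin transform
\[
-\tfrac12\sqrt y\;\Gamma(s-\tfrac12)(\pi y)^{\frac12-s}\sum_{m\ne0}m^n|m|^{1-2s}.
\]
Now $\Gamma(-\frac12)=-2\sqrt\pi$. The series takes the value $-2\rho$ at $s=0$, by the formula $\zeta(1-i,\{a\})=-B_i(\{a\})/i$ for the Hurwitz zeta function. (If $a\in\Z$, the series and $\rho$ both vanish.) So this part equals $-2\pi y\rho=\rho\log|q|$.

For $j\ne0$ we have
\[
\int_0^\infty\sqrt{y/u}\;e^{-\pi y(um^2+j^2/u)}\,\frac{du}u=\frac{e^{-2\pi|mj|y}}{|j|}.
\]
The resulting terms are holomorphic in $\tau$ if $mj>0$ and antiholomorphic if $mj<0$. Therefore
\[
g=\rho-\sum_{mj>0}|m|\,m^ne^{2\pi ijb}q^{mj},
\]
which is holomorphic and takes the value $\rho$ at $i\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
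We now evaluate $\Eis$ at the curve $E$. Theorem \ref{deligne} produces the L-value, and Theorem \ref{padic} produces Soul\'e's element.

\subsection{The element in K-theory}
Choose $\alpha$ with $\Oh_K=\Z+\Z\alpha$ and let $\delta:=(\mathrm{id},\alpha):E\to E^2$. Following Deninger, put
\[
\Kh:=\mathrm{pr}_*\circ(\delta^k\times\mathrm{id})^*:H_\Mh^{n+1}(E^n,\Q(n+1))\to H_\Mh,
\]
where $\mathrm{pr}:E^{k+1}\to E$ is the last projection. On realizations, $\Kh$ induces the map $L^{\otimes n}\to L(k)$ which, up to sign, contracts $k$ pairs of factors by the form $\langle\,\cdot\,,\bar\alpha\,\cdot\,\rangle$. Here $\langle\ ,\ \rangle$ is the intersection pairing with values in $\Z(1)$.

Since $\Omega,\bar\alpha\Omega$ is a $\Z$-basis of $L$, the polynomial map $h(\gamma):=\Kh(\gamma^{\otimes n})$ satisfies
\begin{equation}\label{hom}
h(x\Omega)=\Nm(x)^kx\,\eta,\qquad\eta:=\pm(2\pi i)^k\Omega .
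\end{equation}
This holds for $x\in\C$ and for $x\in\Oh_p$, and $\eta$ is an $\Oh_K$-basis of $H_{h,\Z}$. In particular we may take $w:=h((\tilde s_r)_r)$ in the definition of $e$.

Extend $t_0$ to a basis of $E[N]$. This gives a point of $Y$ over $K':=K(E[N])$. Let $\Eis_E$ be the restriction of $\Eis$ to the fibre $E^n_{K'}$ over this point, and put
\[
\xi_0:=\frac1{[K':K(t_0)]}\operatorname{Tr}_{K'/K}\Kh(\Eis_E)\in H_\Mh .
\]
The formulas of Theorems \ref{padic} and \ref{deligne} involve $t$ but not $t'$. So each realization of $\xi_0$ is obtained by applying $\Kh$ to the corresponding formula and summing over $t\in\beta$.

\subsection{Its two regulators}
\begin{lemma}\label{rD}
We have $r_\Dh(\xi_0)=\pm(2f\Nm\ff^k)^{-1}L'(\psi,-k)\,\eta$, and $L(\psi,s)$ has a simple zero at $s=-k$.
\end{lemma}
\begin{proof}
By Theorem \ref{deligne}, (\ref{orbit}) and (\ref{hom}), there is a constant $A>0$ such that
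\[
r_\Dh(\xi_0)=\pm\frac1{2f\Nm\ff^k}\int_0^\infty\sum_\af\psi(\af)\Nm\af^k\,e^{-Au\Nm\af}\,\frac{du}u\cdot\eta .
\]
The integral is the value at $s=0$ of the Mellin transform $A^{-s}\Gamma(s)L(\psi,s-k)$, which is entire. So $L(\psi,-k)=0$ and the integral is $L'(\psi,-k)$. By the functional equation this is a non-zero multiple of $L(\bar\psi,k+2)$, which is a convergent Euler product and hence non-zero.
\end{proof}

Put $\mathbf e_p:=\prod_{\pf\mid p}(1-\psi(\pf)\Nm\pf^k)\in\Oh_K$. This is non-zero, and the lemma shows that $L_S^*(\psi,-k)=\mathbf e_p\,L'(\psi,-k)$.

\begin{lemma}\label{rp}
We have $\mathbf e_p\,r_p(\xi_0)=(c^2-c^{-n})^{-1}e$.
\end{lemma}
\begin{proof}
Let $X_r:=[p^r]^{-1}\beta=E[p^r]\times p^{-r}\beta\subset E[p^r]\oplus E[\ff]$. View $h$ as the section $s\mapsto h(\tilde s)$ of $E[p^r](k)$ over $X_r$. By Theorem \ref{padic},
\[
(c^2-c^{-n})\,r_p(\xi_0)=\bigl([X_r,h]\bigr)_r .
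\]
For a squarefree ideal $\df\mid p$ put $X_r^\df:=\df E[p^r]\times p^{-r}\beta$. The endomorphism $\psi(\df)$ permutes $p^{-r}\beta$ by (CM1), and its kernel lies in $E[p^r]$. So the preimage of $X_r^\df$ under $\psi(\df)$ is $X_r$. Now (\ref{dist}) and (\ref{hom}) give
\[
[X_r^\df,h]=[X_r,h\circ\psi(\df)]=\psi(\df)\Nm\df^k\,[X_r,h].
\]
By inclusion and exclusion, $\mathbf e_p[X_r,h]=[X_r^*,h]$, where $X_r^*$ consists of those $s\in X_r$ for which $\tilde s$ generates $E[p^r]$ over $\Oh_K$. By (CM1) and the Chinese remainder theorem, $X_r^*$ is the Galois orbit of $s_r$. Hence
\[
[X_r^*,h]=\operatorname{cor}_{K(\ff p^r)/K}\bigl(\kappa(\theta(s_r))\cup w\bigr)=\operatorname{cor}_{K_r/K}\bigl(\kappa(u_r)\cup w\bigr),
\]
and this is the $r$-th component of $e$.
\end{proof}

\subsection{Conclusion}
With the sign of Lemma \ref{rD}, define
\[
\xi:=\pm2f\Nm\ff^k\,\mathbf e_p\,\xi_0,\qquad\Rh_\psi:=\Oh_K\,\xi .
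\]
Then $r_\Dh(\xi)=L_S^*(\psi,-k)\,\eta\ne0$. So $\Rh_\psi$ is free of rank one, and a) holds by Remark iii) after Theorem \ref{main}.

By Lemma \ref{rp} we have
\[
r_p(\xi)=\mu\,e,\qquad\mu:=\pm\frac{2f\Nm\ff^k}{c^2-c^{-n}} .
\]
Since $c\equiv-1\bmod p$ and $n$ is odd, the denominator is congruent to $2$ modulo $p$. Hence $\mu\in\Oh_p^*$. With the basis $\mathbf b$ of Theorem \ref{iwasawa}, the map $\iota:\xi\mapsto\mu\mathbf b$ is an isomorphism with $\vartheta\circ\iota=r_p$. This is b).

Finally let $H^2_p$ be finite. Over each factor of $\Oh_p$, part b) says that $r_p(\xi)$ is a unit multiple of the vector of minors of a complex representing $R\Gamma(\Oh_S,T)$. This vector is now non-zero, and $H^1_p$ is torsion free, so $r_p$ is injective on $\Rh_\psi\otimes\Z_p$. The equality of determinants is (\ref{smith}). This proves c) and completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{9999}
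\bibitem[Be]{Be2} A. Beilinson: Higher regulators of modular curves, Contemp. Math. {\bf 55} I, 1--34 (1986)
\bibitem[BK]{BK} S. Bloch, K. Kato: L-functions and Tamagawa numbers of motives, in: The Grothendieck Festschrift I, Birkh\"auser (1990)
\bibitem[BS]{BS} D. Burns, T. Sano: On the theory of higher rank Euler, Kolyvagin and Stark systems, Int. Math. Res. Not. (2021)
\bibitem[BSV]{BSV} A. Burungale, M. Sangiovanni Vincentelli: Theta classes on modular curves and Euler systems I: Constructions, arXiv:2612.00677
\bibitem[Del]{Del} P. Deligne: La conjecture de Weil II, Publ. Math. IHES {\bf 52}, 137--252 (1980)
\bibitem[Den]{Den} C. Deninger: Higher regulators and Hecke L-series of imaginary quadratic fields I, Invent. math. {\bf 96}, 1--69 (1989)
\bibitem[dS]{dS} E. de Shalit: Iwasawa Theory of Elliptic Curves with Complex Multiplication, Academic Press (1987)
\bibitem[EV]{EV} H. Esnault, E. Viehweg: Deligne--Beilinson cohomology, in: Beilinson's Conjectures on Special Values of L-Functions, Academic Press (1988)
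\bibitem[HK]{HK} A. Huber, G. Kings: Degeneration of $l$-adic Eisenstein classes and of the elliptic polylog, Invent. math. {\bf 135}, 545--594 (1999)
\bibitem[JLK]{JLK} J. Johnson-Leung, G. Kings: On the equivariant main conjecture for imaginary quadratic fields, J. reine angew. Math. {\bf 653}, 75--114 (2011)
\bibitem[Ka]{Ka} K. Kato: $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque {\bf 295}, 117--290 (2004)
\bibitem[Ki1]{Ki1} G. Kings: The Tamagawa number conjecture for CM elliptic curves, Invent. math. {\bf 143}, 571--627 (2001); arXiv:math/0003113
\bibitem[Ki2]{Ki2} G. Kings: Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm, in: The Bloch--Kato Conjecture for the Riemann Zeta Function, Cambridge University Press (2015); arXiv:1304.7161
\bibitem[La]{La} S. Lang: Cyclotomic Fields I and II, Springer (1990)
\bibitem[Ne]{Ne} J. Nekov\'a\v r: Selmer complexes, Ast\'erisque {\bf 310} (2006)
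\bibitem[Ru1]{Ru1} K. Rubin: The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields, Invent. math. {\bf 103}, 25--68 (1991)
\bibitem[Ru2]{Ru2} K. Rubin: Elliptic curves with complex multiplication and the conjecture of Birch and Swinnerton-Dyer, in: Lecture Notes in Math. 1716, Springer (1999)
\bibitem[SS]{SS} N. Schappacher, A. J. Scholl: The boundary of the Eisenstein symbol, Math. Ann. {\bf 290}, 303--321 (1991)
\bibitem[Sh]{Sh} G. Shimura: Introduction to the Arithmetic Theory of Automorphic Functions, Princeton University Press (1971)
\bibitem[So]{So} C. Soul\'e: $p$-adic K-theory of elliptic curves, Duke Math. J. {\bf 54}, 249--269 (1987)
\end{thebibliography}
\end{document}
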